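\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\poly}{\operatorname{poly}(\Xi)}

\title{Quantum Lazy Training without Light Cones, at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parameterized quantum circuit trains \emph{lazily} if gradient flow keeps it close to its linearization at the initial parameters. Abedi, Beigi and Taghavi proved this for geometrically local circuits of constant depth. Later work allowed growing depth and infinite training time, but it still needs small light cones, and its error bound on $m$ qubits decays no faster than $m^{-1/2}$. We improve on both points. We consider circuits in which arbitrary two-qubit gates, with arbitrary connectivity, alternate with trainable single-qubit gates that form a 2-design at initialization. We prove that they train lazily once $m$ exceeds a polynomial in the depth, the number of samples and the inverse of the least eigenvalue of the mean tangent kernel, even if every light cone contains all the qubits. The linearization error is at most such a polynomial times $\operatorname{polylog}(m)/m$, uniformly in time. The same rate holds for circuits with small light cones and a sign-symmetric last layer. A lower bound shows that the dependence on $m$ is optimal up to logarithms.
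\end{abstract}

\section{Introduction}

Variational quantum machine learning fits data by running gradient descent on the angles $\Theta$ of a circuit. The model function $f(\Theta,x)$ is an expectation value in the output state, and the loss is not convex. One of the few settings with convergence guarantees is the \emph{lazy regime}~\cite{NTK,Chizat}. There the tangent kernel
\[
K_\Theta(x,x')=\nabla f(\Theta,x)\cdot\nabla f(\Theta,x')
\]
hardly changes during training, so the model follows a linear differential equation.

Abedi, Beigi and Taghavi~\cite{ABT} established this behavior for geometrically local circuits of constant depth on $m$ qubits. They bounded the distance between the trained model and the trained linearization at time $t$ by $O(t^2/\sqrt m)$. Their proof and its successors rest on light cones: each measured qubit must depend on few parameters, and each parameter must affect few measured qubits. With unrestricted connectivity a light cone can double in every layer, so these arguments stop at a depth that is a small multiple of $\log m$.

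\paragraph{Our results:}
We treat two classes of circuits, defined in Section~\ref{sec:PQC}. Each comes with a size parameter $D$.
\begin{itemize}
\item[(A)] \emph{Locally scrambled circuits.} Layers of arbitrary, possibly data-dependent, two-qubit gates alternate with layers of three trainable rotations per qubit. The connectivity and the input state are arbitrary, and $D$ is the \emph{depth}.
\item[(B)] \emph{Circuits with light cones of size at most $D$}, in which the sign of each measured term can be flipped by shifting one angle. The example circuit of~\cite{ABT} is of this kind.
\end{itemize}
Let $n$ be the number of samples and $\lambda$ the least eigenvalue of the mean kernel on them. We prove the following for both classes.
\begin{enumerate}
\item At initialization, the kernel fluctuates by at most $\operatorname{poly}(D,\log m)/\sqrt m$. Its derivative in the directions of training is at most $\operatorname{poly}(D,\log m)/m$ (Theorem~\ref{thm:init}).
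\item If $m\ge\operatorname{poly}(n,D,1/\lambda)$, then with high probability the loss decays exponentially, and the model stays within
\[
\operatorname{poly}(n,D,1/\lambda,\log m)\,/\,m
\]
of its linearization at all times, on training and test inputs (Theorem~\ref{thm:lazy}). Consequently the trained model is close to a Gaussian process (Corollary~\ref{cor:GP}).
\item The order $1/m$ cannot be improved in either class (Proposition~\ref{prop:lower}). Class (A) contains circuits of depth $m^{c}$ with system-wide light cones that satisfy all our hypotheses (Proposition~\ref{prop:gap}).
\end{enumerate}

Two ideas replace locality. First, local scrambling prevents a parameter from being broadcast to many outputs. We show that the second moments of the circuit are dominated by a voter model, whose clusters are \emph{disjoint} and take over the role of light cones. Second, this controls only typical parameters, whereas trained parameters are not typical. We use Liouville's formula to show that the gradient flow is very unlikely to enter the exceptional set.

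\paragraph{Related works:}
The closest results are those of Girardi and De Palma~\cite{GDP} and of Melchor Hernandez, Girardi, Pastorello and De Palma~\cite{MGPD}. They prove lazy training and a Gaussian process limit at growing depth, and the bounds of~\cite{MGPD} are explicit and uniform in time. In our normalization, their linearization error is $\log m/\sqrt m$ times a polynomial in the sizes of the light cones. The recent extension to physics-informed networks~\cite{MD} has the same form. These bounds give no information when the light cones cover the system. Random circuits that are deep enough to scramble globally are studied in~\cite{Liu,GLC}. For classical networks, a kernel drift of order $1/\text{width}$ was found in~\cite{DG,HY}.

Several of our tools come from elsewhere. The Markov chain on Pauli supports and the identity/swap picture of second moments are standard for random circuits~\cite{HL,DHB,Napp}, also for fixed gates dressed with random single-qubit gates~\cite{Ware,Suzuki}. The damping estimate in Lemma~\ref{lem:decay} is a variant of one by Angrisani et al.~\cite{Angrisani}. Carrying a typical property along a flow by controlling the transported measure is in the spirit of Bourgain's invariant measure argument~\cite{Bourgain}. The final comparison of two differential equations follows~\cite{Chizat,Lee}.

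\paragraph{Outline of the paper:}
Section~\ref{sec:NTK} fixes the training dynamics and Section~\ref{sec:PQC} defines the circuits. Section~\ref{sec:main} contains the two theorems and their proofs. Section~\ref{sec:examples} gives examples and the lower bound, and Section~\ref{sec:conclusion} concludes. Two lemmas are proved in the appendices.

\section{Tangent Kernel and Lazy Training}\label{sec:NTK}

Fix data $(x^{(a)},y^{(a)})$, $1\le a\le n$, with $|y^{(a)}|\le1$. The residuals are $r_a=f(\Theta,x^{(a)})-y^{(a)}$, and the loss is $\cL(\Theta)=\frac1{2n}\sum_ar_a^2$. Training is the gradient flow $\partial_t\Theta^{(t)}=-\nabla\cL(\Theta^{(t)})$. The gradient $\nabla$, the Hessian $\nabla^2$ and the Laplacian $\Delta$ always refer to $\Theta$. Every smooth function $\varphi$ of the parameters satisfies
\begin{equation}\label{eq:transport}
\partial_t\varphi(\Theta^{(t)})=-\frac1n\sum_{a}r_a\,\nabla f(\Theta^{(t)},x^{(a)})\cdot\nabla\varphi(\Theta^{(t)}).
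\end{equation}
In particular,
\begin{equation}\label{eq:f}
\partial_tf(\Theta^{(t)},x)=-\frac1n\sum_ar_a\,K_{\Theta^{(t)}}(x^{(a)},x).
\end{equation}
The \emph{linearized model} is the first-order Taylor polynomial of $f$ at $\Theta^{(0)}$, trained by its own gradient flow from $\Theta^{(0)}$. Its output $\bar f_t(x)$ solves~\eqref{eq:f} with its own residuals $\bar r_a$ and with the kernel frozen at $K_{\Theta^{(0)}}$. We write $\bar\cL_t$ for its loss.

The initial point $\Theta^{(0)}$ is uniform on the torus $(\R/2\pi\mathbb Z)^p$, and $\E$ and $\Pr$ refer to this measure. For a vector, a tensor or a family of these, $|\cdot|$ is the Euclidean norm of all entries. We put $\|F\|_q=(\E|F|^q)^{1/q}$. Markov's inequality gives
\begin{equation}\label{eq:markov}
\Pr\big[\,|F|>e\|F\|_q\big]\le e^{-q}.
\end{equation}
The letter $C$ denotes absolute constants that may change from line to line.

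\section{Parameterized Quantum Circuits}\label{sec:PQC}

Let $m\ge3$. For an input state $\rho(x)$, a circuit $U(\Theta,x)$ and observables $O_k$ of operator norm at most $1$, the model function is
\[
f(\Theta,x)=\frac1{\sqrt m}\sum_{k=1}^mf_k(\Theta,x),\qquad
f_k(\Theta,x)=\Tr\big(O_k\,U(\Theta,x)\rho(x)U(\Theta,x)^\dagger\big).
\]
All our circuits have the following two properties.
\begin{itemize}
\item[(P1)] Each angle occurs in exactly one gate $R_G(\theta)=e^{-i\theta G/2}$, with $G=G^\dagger$ and $G^2=I$.
\item[(P2)] For each $k$ there is an angle whose shift by $\pi$ changes the sign of $f_k$ and leaves all $f_l$, $l\ne k$, unchanged, for every input.
\end{itemize}
By (P1), $f_k$ is a trigonometric polynomial with frequencies in $\{-1,0,1\}^p$. A partial derivative of such a polynomial is half the difference of its translates by $\pm\pi/2$. Hence all partial derivatives of $f_k$, of any order, are bounded by $1$.

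\paragraph{Locally scrambled circuits, class (A):}
A \emph{scrambler} is the single-qubit gate
\[
W=R_X(\theta)\,R_Z(\theta')\,R_{(X+Y+Z)/\sqrt3}(\theta'').
\]
With uniform angles it is an exact 2-design (Lemma~\ref{lem:design}). The circuit is
\[
U(\Theta,x)=W_L\,V_{L-1}(x)\,W_{L-1}\cdots V_1(x)\,W_1 .
\]
Each $W_\ell$ applies a scrambler with its own three angles to every qubit. Each $V_\ell(x)$ is a tensor product of arbitrary one- and two-qubit gates on an arbitrary partition of the qubits. The state $\rho(x)$ is arbitrary, and $O_k=Z_k$. The last $X$-rotation of qubit $k$ gives (P2). We set $D=L$.

\paragraph{Circuits with small light cones, class (B):}
These are the circuits satisfying (P1) and (P2) in which each $f_k$ depends on at most $D$ angles and each angle affects at most $D$ of the $f_k$. Angles that affect no $f_k$ are discarded. In both classes, $m\le p\le3mD$.

\paragraph{Example:}
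The circuit in Figure~2 of~\cite{ABT} has $L$ layers, each made of $X$-rotations followed by controlled-$Z$ gates on a cycle, and $O_k=Z_k$. The last controlled-$Z$ gates commute with the observables, so the last rotations give (P2). This circuit is in class (B) with $D=L^2$.

\section{Main results}\label{sec:main}

We begin with estimates at initialization. For a moment order $q\ge4$, we write $X\lesssim Y$ if
\[
X\le C(qD\log m)^C\,Y .
\]
Besides the tangent kernel, we need the auxiliary kernel $M_\Theta(x,x')=\nabla f(\Theta,x)\cdot\nabla\Delta f(\Theta,x')$.

\begin{theorem}\label{thm:init}
Consider a circuit of class {\rm(A)} or {\rm(B)}. For all $q\ge4$, all inputs $x,x',x''$ and all $1\le i\le p$:
\begin{itemize}
\item[{\rm(i)}] $\|f(\cdot,x)\|_q+\|\Delta f(\cdot,x)\|_q+\|K(x,x')\|_q+\|M(x,x')\|_q\lesssim1$;
\item[{\rm(ii)}] $\|\partial_if(\cdot,x)\|_q\lesssim m^{-1/2}$;
\item[{\rm(iii)}] $\|K(x,x')-\E K(x,x')\|_q+\|M(x,x')-\E M(x,x')\|_q\lesssim m^{-1/2}$;
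\item[{\rm(iv)}] $\|\nabla f(\cdot,x'')\cdot\nabla K(x,x')\|_q\lesssim m^{-1}$.
\end{itemize}
\end{theorem}

\begin{remark}
By~\eqref{eq:markov}, part {\rm(iii)} gives $|K-\E K|\le C(D\log(m/\delta))^C/\sqrt m$ with probability at least $1-\delta$. For class {\rm(A)} this is a concentration bound without any locality assumption.
\end{remark}

The proof uses two standard inequalities.

\begin{lemma}\label{lem:standard}
Let $q\ge2$.
\begin{itemize}
\item[{\rm(i)}] {\rm(Bonami~\cite{Bonami})} A real polynomial $P$ of degree at most $d$ in independent uniform signs satisfies $\|P\|_q\le(q-1)^{d/2}\|P\|_2$.
\item[{\rm(ii)}] {\rm(Maurey--Pisier~\cite{Pisier})} A smooth real function $F$ on the torus satisfies $\|F-\E F\|_q\le C\sqrt q\,\|\nabla F\|_q$.
\end{itemize}
\end{lemma}
Part (ii) is usually stated for the Gaussian measure. It transfers to the torus because a uniform angle is a Lipschitz function of a standard Gaussian.

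Call a real trigonometric polynomial $\varphi$ \emph{basic} if its frequencies lie in $\{-1,0,1\}^p$ and
\[
|\varphi|\le1,\qquad\sum_\omega|\hat\varphi(\omega)|^2e^{|\omega|^2/(8D)}\le2 .
\]
Partial derivatives of basic functions are basic. A function with values in a Euclidean space is \emph{$(d,B)$-tame} if its coordinates are polynomials of degree at most $d$ in basic functions, and the absolute values of all their coefficients sum to at most $B$. We say \emph{tame} when $d=O(1)$ and $B=p^{O(1)}$. The constants in $\lesssim$ may depend on these $O(1)$'s, which are absolute in all our applications.

A \emph{field} $v$ is a function with values in $\R^p\otimes\mathcal H$ for a Euclidean space $\mathcal H$. The expressions $v\cdot\nabla h$ and $\dv v$ contract the $\R^p$ index and take values in $\mathcal H$. We abbreviate $[F]_q=1+\|F\|_q$.

\begin{lemma}\label{lem:bernstein}
Each $f_k(\cdot,x)$ is basic. If $F$ is $(d,B)$-tame with $d\ge1$ and $B\ge3$, then
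\[
\|\nabla F\|_q\le Cd^2q\sqrt D\,(\log B)\,[F]_q .
\]
Every tame field satisfies $\|\dv v\|_q\lesssim[v]_q$. Hence $\|\nabla F\|_q+\|\Delta F\|_q\lesssim[F]_q$ for tame $F$.
\end{lemma}

\begin{lemma}\label{lem:key}
For every input $x$ and every tame field $v$,
\[
\big\|\big(v\cdot\nabla f_k(\cdot,x)\big)_{k=1}^m\big\|_q\lesssim[v]_q .
\]
\end{lemma}

These lemmas are proved in Appendices~\ref{app:bernstein} and~\ref{app:key}. Lemma~\ref{lem:key} is our substitute for locality. It gains a factor $\sqrt m$ over the Cauchy--Schwarz inequality, although $v$ may depend on all the angles.

\begin{proof}[Proof of Theorem~\ref{thm:init}]
Call a family $(h_k)_{k\le m}$ of real tame functions \emph{dispersed} if $\|h_k\|_q\lesssim1$ and $\|(v\cdot\nabla h_k)_k\|_q\lesssim[v]_q$ for all tame fields $v$. By Lemma~\ref{lem:key}, $(f_k(\cdot,x))_k$ is dispersed. We first collect some properties of dispersed families $h$ and $h'$.

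Lemma~\ref{lem:bernstein} and Minkowski's inequality give
\begin{equation}\label{eq:size}
\|(\nabla h_k)_k\|_q+\|(\nabla^2h_k)_k\|_q\lesssim\sqrt m .
\end{equation}
Let $v$ be a tame field and $N$ a tame function with two $\R^p$ indices. Write $\langle\cdot,\cdot\rangle$ for the contraction of both indices. The product rule gives
\begin{align*}
\nabla^2h_k\,v&=\nabla(v\cdot\nabla h_k)-(\nabla v)\cdot\nabla h_k,\\
\langle N,\nabla^2h_k\rangle&=\dv(N\nabla h_k)-(\dv N)\cdot\nabla h_k,\\
v\cdot\nabla\Delta h_k&=\Delta(v\cdot\nabla h_k)-2\langle\nabla v,\nabla^2h_k\rangle-(\Delta v)\cdot\nabla h_k .
\end{align*}
Apply Lemma~\ref{lem:bernstein} to whole families indexed by $k$. The first two identities yield
\begin{equation}\label{eq:hess}
\|(\nabla^2h_k\,v)_k\|_q\lesssim[v]_q,\qquad\|(\langle N,\nabla^2h_k\rangle)_k\|_q\lesssim[N]_q .
\end{equation}
The third then shows that $(\Delta h_k)_k$ is dispersed.

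Next put $z(h,h')=\sum_l\nabla^2h_l\,\nabla h'_l$ and $N(h,h')=\sum_l\nabla h_l\otimes\nabla h'_l$. We have
\[
|z|^2=\sum_l(\nabla^2h_l\,z)\cdot\nabla h_l',\qquad|N|^2=\sum_l\nabla h_l\cdot(N\nabla h'_l).
\]
By Cauchy--Schwarz, dispersion, \eqref{eq:size} and~\eqref{eq:hess}, we get $\|z\|_q^2\lesssim\sqrt m\,[z]_q$ and $\|N\|_q^2\lesssim\sqrt m\,[N]_q$. Therefore
\begin{equation}\label{eq:zN}
\|z(h,h')\|_q+\|N(h,h')\|_q\lesssim\sqrt m .
\end{equation}

Finally, the uniform measure is invariant under the shifts in (P2). We may therefore multiply each $f_k$, with all its derivatives and for all inputs, by an independent uniform sign $\epsilon_k$ without changing any distribution. We apply Lemma~\ref{lem:standard}(i) to the signs at fixed $\Theta$, and then take the norm over $\Theta$.

\medskip\noindent(i) Since $|f_k|\le1$, we obtain $\|f\|_{2q}\le\sqrt{2q}$. By Lemma~\ref{lem:bernstein}, the functions $\nabla f$, $\Delta f$ and $\nabla\Delta f$ have $L^{2q}$ norms $\lesssim1$. Cauchy--Schwarz then bounds $K$ and $M$.

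\medskip\noindent(ii) We have $\|\partial_if\|_q\lesssim m^{-1/2}\|(\partial_if_k)_k\|_q$. Apply Lemma~\ref{lem:key} to the constant $i$-th coordinate field.

\medskip\noindent(iii) Both kernels have the form $\frac1m\sum_{k,l}\epsilon_k\epsilon_l\nabla h_k\cdot\nabla h'_l$ with $h,h'$ dispersed. The part with $k\ne l$ has mean zero and norm
\[
\lesssim\frac1m\|(\nabla h_k\cdot\nabla h'_l)_{k,l}\|_q\lesssim\frac1m[(\nabla h'_l)_l]_q\lesssim m^{-1/2}.
\]
The part with $k=l$ has gradient $(z(h,h')+z(h',h))/m$. By~\eqref{eq:zN} and Lemma~\ref{lem:standard}(ii), its deviation from its mean has norm $\lesssim m^{-1/2}$.

\medskip\noindent(iv) The quantity is a sum of two expressions of the form
\[
m^{-3/2}\sum_{j,k,l}\epsilon_j\epsilon_k\epsilon_l\,t_{jkl},\qquad t_{jkl}=\nabla h_j\cdot\nabla^2h'_k\,\nabla h''_l,
\]
with $h,h',h''$ dispersed. The sum is odd in the signs, so it has no constant term. It equals the sum over distinct $j,k,l$ plus $\sum_k\epsilon_kc_k$, where
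\[
c_k=z(h',h'')\cdot\nabla h_k+\langle N(h,h''),\nabla^2h'_k\rangle+z(h',h)\cdot\nabla h''_k-2t_{kkk}.
\]
Its norm is therefore $\lesssim\|(t_{jkl})_{j,k,l}\|_q+\|(c_k)_k\|_q$. Starting from the field $(\nabla^2h'_k)_k$, two applications of dispersion give $\|(t_{jkl})\|_q\lesssim\sqrt m$. Dispersion, \eqref{eq:hess} and~\eqref{eq:zN} give $\|(c_k)\|_q\lesssim\sqrt m$. Multiplying by $m^{-3/2}$ finishes the proof.
\end{proof}

We now turn to training.

\begin{theorem}\label{thm:lazy}
There is an absolute constant $C$ with the following property. Consider a circuit of class {\rm(A)} or {\rm(B)}, a finite set $\cX$ of inputs containing the training inputs, and $0<\delta<1$. Suppose that all eigenvalues of the matrix $(\E K(x^{(a)},x^{(b)}))_{a,b}$ are at least $\lambda\in(0,1]$, and put
\[
\Xi=\frac{nD}{\lambda}\,\log\frac{m|\cX|}{\delta}.
\]
If $m\ge C\Xi^C$, then with probability at least $1-\delta$ the following hold for all $t\ge0$ and all $x,x'\in\cX$:
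\begin{itemize}
\item[{\rm(i)}] $\cL(\Theta^{(t)})\le e^{-\lambda t/n}\cL(\Theta^{(0)})$ and $\max_i|\theta_i^{(t)}-\theta_i^{(0)}|\le C\Xi^C/\sqrt m$;
\item[{\rm(ii)}] $|K_{\Theta^{(t)}}(x,x')-K_{\Theta^{(0)}}(x,x')|\le C\Xi^C/m$;
\item[{\rm(iii)}] $|f(\Theta^{(t)},x)-\bar f_t(x)|\le C\Xi^C/m$;
\item[{\rm(iv)}] $|\cL(\Theta^{(t)})-\bar\cL_t|\le C\Xi^C/m$.
\end{itemize}
\end{theorem}

\begin{remark}
For fixed $n,D,\lambda,\delta$ and $\cX$, the error in {\rm(iii)} is $\operatorname{polylog}(m)/m$. The earlier bounds are $t^2/\sqrt m$ in~\cite{ABT} and $\log m/\sqrt m$ in~\cite{GDP,MGPD}. The theorem also allows $n$, $D$, $1/\lambda$ and $\log|\cX|$ to grow like a small power of $m$.
\end{remark}

\begin{remark}
The finite-time bounds of~\cite{ABT} need neither {\rm(P2)}, uniform initialization nor $\lambda>0$. The time-uniform bounds of~\cite{MGPD} assume the last two, together with $\E f_k=0$, a consequence of {\rm(P2)}. We have not optimized the exponent $C$, so the explicit bounds of~\cite{MGPD} may be better for some circuits with polynomially large $D$ or $1/\lambda$.
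\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:lazy}]
We write $\poly$ for any quantity bounded by $C\Xi^C$.

\medskip\noindent\emph{Step 1: two thresholds.}
Apply Theorem~\ref{thm:init}(i) and~\eqref{eq:markov} with moment order $4+\log(4n/\delta)$. This gives $A_0=\poly$, $A_0\ge1$, such that all entries of $\E K$ and $\E M$ are at most $A_0$ in absolute value, and such that
\[
\Omega=\{\Theta:\ |f(\Theta,x^{(a)})|\le A_0\text{ and }|\Delta f(\Theta,x^{(a)})|\le A_0\text{ for all }a\}
\]
has probability at least $1-\delta/2$.

Let $\Psi(\Theta)$ be the largest absolute value among the functions
\begin{gather*}
\sqrt m\,\partial_if(\cdot,x),\qquad m\,\nabla f(\cdot,x'')\cdot\nabla K(x,x'),\\
\sqrt m\,(K-\E K)(x,x'),\qquad\sqrt m\,(M-\E M)(x,x'),
\end{gather*}
with $i\le p$ and $x,x',x''\in\cX$. All partial derivatives of the $f_k$ are bounded by $1$. Hence $|\nabla f|\le p$, $|\nabla\cL|\le p^2$, and $\Psi$ is $p^{C_1}$-Lipschitz for an absolute constant $C_1$. Define
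\begin{gather*}
R=\frac{4nA_0}\lambda,\qquad\Gamma=8A_0^2R,\qquad T=\frac{2n}\lambda\log(2Rp^{C_1+1}),\qquad h=p^{-C_1-2},\\
q=4+\Gamma T+\log\frac{8(1+T/h)\,p|\cX|^3}{\delta}.
\end{gather*}
Then $q=\poly$. By Theorem~\ref{thm:init}(ii)--(iv) and~\eqref{eq:markov}, there is $A=\poly$, $A\ge1$, with
\begin{equation}\label{eq:bad}
\Pr[\Psi>A]\le4p|\cX|^3e^{-q}.
\end{equation}
Note that $\Gamma$ and $T$ do not depend on $A$, so these choices are not circular. The hypothesis on $m$ lets us assume $3A/\sqrt m\le\lambda/(2n)$.

\medskip\noindent\emph{Step 2: regular times.}
Call $t$ \emph{regular} if $\Theta^{(0)}\in\Omega$ and $\Psi(\Theta^{(s)})\le3A$ for all $s\le t$. Up to a regular time, the entries of $K$ and $M$ are within $\lambda/(2n)$ of their means. They are thus bounded by $2A_0$, and $K\succeq\lambda/2$ on the training inputs. By~\eqref{eq:f}, the quantity $\varrho(s)=|r(s)|/\sqrt n$ satisfies
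\begin{equation}\label{eq:res}
\frac1n\sum_a|r_a(s)|\le\varrho(s)\le\varrho(0)e^{-\lambda s/(2n)}\le2A_0e^{-\lambda s/(2n)},\qquad\int_0^t\varrho\le R .
\end{equation}
Equation~\eqref{eq:transport} with $\varphi=\Delta f(\cdot,x^{(a)})$ and the bound on $M$ give $|\Delta f(\Theta^{(s)},x^{(a)})|\le A_0+2A_0R\le3A_0R$. Hence, up to a regular time,
\begin{equation}\label{eq:div}
\Delta\cL=\frac1n\sum_a\Big(K(x^{(a)},x^{(a)})+r_a\,\Delta f(\cdot,x^{(a)})\Big)\le2A_0+6A_0^2R\le\Gamma .
\end{equation}

\medskip\noindent\emph{Step 3: all times are regular with probability at least $1-\delta$.}
The map $\Theta^{(0)}\mapsto\Theta^{(t)}$ is a diffeomorphism of the torus. By Liouville's formula, its Jacobian determinant is $\exp(-\int_0^t\Delta\cL(\Theta^{(s)})\,ds)$. By~\eqref{eq:div}, this is at least $e^{-\Gamma t}$ wherever $t$ is regular. A change of variables gives
\begin{equation}\label{eq:liouville}
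\Pr\big[t\text{ is regular and }\Psi(\Theta^{(t)})>A\big]\le e^{\Gamma t}\Pr[\Psi>A].
\end{equation}
Along any trajectory, $\Psi$ changes by at most $1$ in time $h$. Suppose that $\Theta^{(0)}\in\Omega$ and that $jh$ is the first multiple of $h$ at which $\Psi>A$. Then either $j=0$ or $jh$ is regular. By~\eqref{eq:bad} and~\eqref{eq:liouville}, this happens for some $jh\le T$ with probability at most
\[
(1+T/h)\,e^{\Gamma T}\,4p|\cX|^3e^{-q}\le\delta/2 .
\]
So with probability at least $1-\delta$ we have $\Theta^{(0)}\in\Omega$ and $\Psi\le2A$ on $[0,T]$. In that case, for every regular $t\ge T$, \eqref{eq:res} gives
\[
|\Theta^{(t)}-\Theta^{(T)}|\le pRe^{-\lambda T/(2n)}=p^{-C_1}/2 .
\]
Thus $\Psi(\Theta^{(t)})\le2A+\frac12<3A$. By continuity, all times are regular. We work on this event from now on.

\medskip\noindent(i) The decay of the loss is~\eqref{eq:res}. Also $|\partial_t\theta_i^{(t)}|\le3A\varrho(t)/\sqrt m$, which integrates to at most $3AR/\sqrt m$.

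\medskip\noindent(ii) By~\eqref{eq:transport}, $|\partial_tK_{\Theta^{(t)}}(x,x')|\le3A\varrho(t)/m$. So the kernel changes by at most $\eta=3AR/m$.

\medskip\noindent(iii) Write $K_t=K_{\Theta^{(t)}}$ and $d=r-\bar r$. Then $d(0)=0$ and
\[
\partial_td=-\frac1nK_0\,d-\frac1n(K_t-K_0)\,r .
\]
Here $K_0\succeq\lambda/2$, and $K_t-K_0$ has operator norm at most $n\eta$. Duhamel's formula and~\eqref{eq:res} give $|d(t)|/\sqrt n\le2A_0\eta\,te^{-\lambda t/(2n)}$. For $x\in\cX$, equation~\eqref{eq:f} gives
\[
\big|\partial_t\big(f(\Theta^{(t)},x)-\bar f_t(x)\big)\big|\le\eta\,\varrho(t)+2A_0|d(t)|/\sqrt n .
\]
The integral of the right side over $[0,\infty)$ is at most $\eta(R+R^2)=\poly/m$.

\medskip\noindent(iv) We have $|\cL(\Theta^{(t)})-\bar\cL_t|\le|d|(|r|+|\bar r|)/(2n)\le2A_0|d|/\sqrt n$. Now use (iii).
\end{proof}

The Gaussian process limit of~\cite{GDP,MGPD} now extends to arbitrary connectivity.

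\begin{corollary}\label{cor:GP}
Assume the hypotheses of Theorem~\ref{thm:lazy} with $\delta=1/m$. Let $G_0\in\R^{\cX}$ be centered Gaussian with covariance $\E[f(\cdot,x)f(\cdot,x')]$. Let $G_t$ be the Gaussian vector obtained by solving~\eqref{eq:f} from $G_0$ with the kernel frozen at $\E K$. If $\phi:\R^{\cX}\to\R$ and its partial derivatives up to order three are bounded by $1$, then
\[
\sup_{t\ge0}\big|\E\phi\big(f(\Theta^{(t)},\cdot)\big)-\E\phi(G_t)\big|\le C|\cX|^3\,\Xi^C/\sqrt m .
\]
\end{corollary}

\begin{proof}
We have $G_t=\mathcal A_t(G_0)$ for a deterministic affine map $\mathcal A_t$, whose linear part has rows of $\ell^1$ norm at most $1+nA_0/\lambda$. Repeat the proof of (iii) with $\E K$ in place of $K_0$ and $\eta=3A/\sqrt m$. With probability at least $1-1/m$, every entry of $f(\Theta^{(t)},\cdot)-\mathcal A_t(f(\Theta^{(0)},\cdot))$ is then at most $\poly/\sqrt m$.

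It remains to compare $f(\Theta^{(0)},\cdot)$ with $G_0$ under the test function $\phi\circ\mathcal A_t$. The former has the law of $m^{-1/2}\sum_k\epsilon_kf_k$. At fixed $\Theta$, replace the signs one at a time by standard Gaussians. By Taylor's formula, the total error is at most $|\cX|^3\poly/\sqrt m$. The result is Gaussian with covariance $\Sigma_\Theta(x,x')=\frac1m\sum_kf_k(\Theta,x)f_k(\Theta,x')$, and $\E\Sigma$ is the covariance of $G_0$. Interpolating linearly between the two covariances costs at most $|\cX|^2\poly\max_{x,x'}\E|(\Sigma-\E\Sigma)(x,x')|$.

The field $z=\sum_kf_k(\cdot,x')\nabla f_k(\cdot,x)$ satisfies $|z|^2\le\sqrt m\,|(z\cdot\nabla f_k(\cdot,x))_k|$. So $\|z\|_4\le\poly\sqrt m$ by Lemma~\ref{lem:key}. Since $m\nabla\Sigma(x,x')$ is a sum of two such fields, Lemma~\ref{lem:standard}(ii) bounds the last maximum by $\poly/\sqrt m$.
\end{proof}

\section{Explicit examples}\label{sec:examples}

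\paragraph{Deep circuits with system-wide light cones:}
Let $\gamma(V)$ be the branching probability of a two-qubit gate $V$, defined in Appendix~\ref{app:key}. It is the average squared weight that conjugation by $V$ moves from a one-qubit Pauli operator onto two-qubit Pauli operators. Let $b_j(x)\in\R^3$ be the Bloch vector of qubit $j$ in $\rho(x)$.

\begin{proposition}\label{prop:gap}
Consider a circuit of class {\rm(A)} whose gates do not depend on $x$, with $\gamma(V)\le\gamma_\ell\le1$ for all two-qubit gates of layer $\ell$. On the training inputs,
\[
\E K\succeq\frac13\prod_{\ell<L}(1-\gamma_\ell)\;\mathcal G,\qquad\mathcal G_{ab}=\frac1m\sum_jb_j(x^{(a)})\cdot b_j(x^{(b)}).
\]
\end{proposition}

\begin{proof}
For $c\in\R^n$ put $F=\sum_ac_af(\cdot,x^{(a)})$ and $\rho_c=\sum_ac_a\rho(x^{(a)})$. By (P2), $\E F=0$ and the terms with different $k$ are orthogonal. The Poincar\'e inequality gives
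\[
c^{\mathsf T}(\E K)c=\E|\nabla F|^2\ge\E F^2=\frac1m\sum_k\E\big(\Tr Z_kU\rho_cU^\dagger\big)^2 .
\]
By (H1) and (H2) in Appendix~\ref{app:key}, the $k$-th term is the mean of $3^{-|S|}\sum_{\supp P=S}(\Tr P\rho_c)^2$, where $S$ is the final state of the support chain started at $\{k\}$. Keep only the histories that consist of singletons. By Lemma~\ref{lem:gate}, the transition matrix between singletons in layer $\ell$ is symmetric, with row and column sums at least $1-\gamma_\ell$. After summing over $k$, each singleton therefore receives weight at least $\prod_\ell(1-\gamma_\ell)$.
\end{proof}

For instance, $V=e^{-i\phi Z\otimes Z/2}$ has $\gamma(V)=\frac23\sin^2\phi$. With $\phi=L^{-1/2}$ the product is at least $1/3$. If the training states are computational basis states at pairwise Hamming distance $m/2$, then $\mathcal G=I$. We may then take $\lambda=1/9$, at every depth and for every connectivity. Place the qubits on a hypercube and let the layers cycle through its directions. After $\log_2m$ entangling layers, every light cone contains all the qubits, so the bounds of~\cite{ABT,GDP,MGPD} say nothing. Theorem~\ref{thm:lazy} applies for all $n,L\le m^c$, with a small absolute $c>0$ and $m$ large.

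\paragraph{The rate is optimal:}
Take one training point with label $0$, and $f=m^{-1/2}\sum_kg(\vartheta_k)$, where $\vartheta_k$ collects the angles of qubit $k$. The choice $g=\langle0|W^\dagger ZW|0\rangle$ is class (A) with $L=1$. The choice $g=\cos\theta$ is the circuit of~\cite{ABT} with $L=1$ and $x=0$. In both cases $\E K$ is a positive constant.

\begin{proposition}\label{prop:lower}
For both circuits there is $c>0$ such that, for all large $m$, with probability at least $1/2$,
\[
\sup_{0\le t\le1}|f(\Theta^{(t)})-\bar f_t|\ge c/m .
\]
\end{proposition}

\begin{proof}
Let $F(u)$ be the value of $f$ after following the vector field $\nabla f$ for time $u\in\R$ from $\Theta^{(0)}$. Then $f(\Theta^{(t)})=F(u(t))$ and $\bar f_t=F(0)+F'(0)\bar u(t)$, where $\partial_tu=-f(\Theta^{(t)})$, $\partial_t\bar u=-\bar f_t$ and $u(0)=\bar u(0)=0$. With $g_0=g$ and $g_{j+1}=\nabla g\cdot\nabla g_j$, we have
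\[
F^{(j)}(u)=m^{-(j+1)/2}\sum_kg_j(\vartheta_k(u)).
\]
Thus $0\le F'\le3$ and $|F'''|\le C/m$.

Both $g$ and $g_2$ change sign under the shift in (P2), so they have mean zero. Moreover $g_2\not\equiv0$. Otherwise $|\nabla g|^2$ would be constant along gradient lines, and the bounded function $g$ would grow linearly along one of them. By the central limit theorem, there is $c_1>0$ such that, with probability at least $1/2$, both $|F(0)|\ge c_1$ and $|F''(0)|\ge c_1/m$.

On this event, $f(\Theta^{(t)})$ keeps its sign and has absolute value at least $c_1e^{-3}$ for $t\le1$. So $|u(t)|$ reaches any sufficiently small constant $c_2$ by time $1$. At that moment Taylor's formula gives
\[
\frac{c_1c_2^2}{4m}\le|F(u)-F(0)-F'(0)u|\le|f(\Theta^{(t)})-\bar f_t|+3|u-\bar u|\le4\sup_{s\le1}|f(\Theta^{(s)})-\bar f_s| .\qedhere
\]
\end{proof}

\paragraph{Scrambling cannot simply be dropped:}
Apply $R_X(\theta_0)$ to the first qubit of $|0\cdots0\rangle$, fan it out with a tree of CNOT gates, and finish with $R_X(\theta_k)$ on each qubit $k$. This circuit has depth $O(\log m)$ and satisfies (P1) and (P2). With $O_k=Z_k$, its model function is $\cos\theta_0\cdot m^{-1/2}\sum_k\cos\theta_k$. Its kernel
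\[
K=\sin^2\theta_0\Big(\frac1{\sqrt m}\sum_k\cos\theta_k\Big)^2+\frac{\cos^2\theta_0}m\sum_k\sin^2\theta_k
\]
has a non-degenerate limit law. So small depth alone does not imply concentration. See also the counterexample to Gaussianity in~\cite{GDP}.

\section{Conclusion}\label{sec:conclusion}

For locally scrambled circuits, lazy training needs no assumption on geometry or light cones. A number of qubits polynomial in the depth, the sample size and $1/\lambda$ suffices. The linearization error then decays like $1/m$ up to logarithms, and this order is attained.

The remaining hypothesis is the one on $\lambda$. Deep circuits with strongly entangling gates can have barren plateaus~\cite{McClean,Napp}. There $\lambda$ is exponentially small and Theorem~\ref{thm:lazy} is empty. We make no claim of quantum advantage; for Clifford encodings, the mean kernel can be estimated classically~\cite{MPD}. We leave open the best exponents of $n$, $D$ and $1/\lambda$, the case of single-qubit gates that are only approximate 2-designs, and discrete-time training with measurement noise.

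\appendix

\section{Proof of Lemma~\ref{lem:bernstein}}\label{app:bernstein}

In class (B), every frequency of $f_k$ has $|\omega|^2\le D$, so $f_k$ is basic by Parseval's identity. In class (A), this is Lemma~\ref{lem:decay} below.

Let $\xi\in\R^p$ be a standard Gaussian vector independent of $\Theta$. In this appendix, expectations and norms are taken over both. Put $y_0=1/(4\sqrt D)$. For a basic function $\varphi$,
\[
\E|\varphi(\Theta+iy_0\xi)|^2=\sum_\omega|\hat\varphi(\omega)|^2e^{2y_0^2|\omega|^2}\le2 .
\]
For fixed $\Theta$ and $\xi$, the function $s\mapsto\log|\varphi(\Theta+s\xi)|$ is subharmonic and bounded above on the strip $0\le\operatorname{Im}s\le y_0$. It is nonpositive on the real line. Seen from $iy$, the upper edge of the strip has harmonic measure $y/y_0$. Let $\nu_y$ be this part of the harmonic measure, normalized to a probability measure. By Jensen's inequality,
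\[
|\varphi(\Theta+iy\xi)|^{2y_0/y}\le\int|\varphi(\Theta+(s+iy_0)\xi)|^2\,d\nu_y(s).
\]
By translation invariance, the right side has expectation at most $2$. Hence $\|\varphi(\Theta+s\xi)\|_q\le2$ whenever $|\operatorname{Im}s|\le2y_0/q$. For a $(d,B)$-tame $F$, H\"older's inequality gives
\begin{equation}\label{eq:strip}
\|F(\Theta+s\xi)\|_q\le2^dB\qquad\text{for }|\operatorname{Im}s|\le y_1:=2y_0/(dq).
\end{equation}

Now let $G$ be an entire function with values in $L^q$. Suppose that its norm is at most $a$ on the real line and at most $B'$ on $|\operatorname{Im}s|\le y$, where $a\ge1$ and $B'\ge e$. By the three lines theorem, its norm is at most $ea$ on $|\operatorname{Im}s|\le y/\log B'$. Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
\|G'(0)\|_q\le ea\,(\log B')/y .
\end{equation}

For the gradient, take $G(s)=F(\Theta+s\xi)$, $a=[F]_q$, $B'=2^dB$ and $y=y_1$. Since $|\nabla F|^2=\E_\xi|G'(0)|^2$, we have $\|\nabla F\|_q\le\|G'(0)\|_q$, and the claim follows.

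For the divergence, take $G(s)=\xi\cdot v(\Theta+s\xi)$. On the real line its norm is at most $\sqrt q\,[v]_q$, by the Gaussian moment bound. On $|\operatorname{Im}s|\le y_1/2$ its norm is at most $\sqrt{2qp}\,2^dB$, by Cauchy--Schwarz and~\eqref{eq:strip} at order $2q$. Since $\dv v=\E_\xi G'(0)$, the claim follows from~\eqref{eq:cauchy}. \qed

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}

In class (B), let $\mathcal N_k$ be the set of angles on which $f_k$ depends. Pointwise,
\[
\sum_k|v\cdot\nabla f_k|^2\le D\sum_k\sum_{i\in\mathcal N_k}|v_i|^2\le D^2|v|^2 ,
\]
which proves the lemma. From now on the circuit is of class (A) and $x$ is fixed.

\paragraph{Units and histories:}
Cut each layer $V_\ell W_\ell$ into \emph{units}. A unit consists of the scramblers on a block of one or two qubits, followed by the gate of $V_\ell$ on that block. The last layer consists of $m$ single-qubit units with trivial gate. Number the units $1,\dots,J$ layer by layer. Let $Q_u$ be the block of unit $u$, and let $\mathcal U_u$ be its action on observables in the Heisenberg picture. Let $\sigma_u$ be the state after the first $u$ units. Let $\Pi_S$ project onto the span of the Pauli strings with support exactly $S$. Conjugation by a scrambler commutes with $\Pi_S$.

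A \emph{history} from $k$ to $u$ is a sequence $H=(S_J,\dots,S_u)$ of sets of qubits with $S_J=\{k\}$, subject to two rules for each $w>u$. The sets $S_{w-1}$ and $S_w$ agree outside $Q_w$, and $S_{w-1}$ meets $Q_w$ if and only if $S_w$ does. Put
\[
O^H=\Pi_{S_u}\mathcal U_{u+1}\cdots\Pi_{S_{J-1}}\mathcal U_J(Z_k),\qquad\tau(H)=\{w>u:\ S_w\cap Q_w\ne\emptyset\}.
\]
Then $f_k=\sum_H\Tr(O^H\sigma_u)$, where the sum is over the histories from $k$ to $u$.

The \emph{support chain} is the Markov chain which, at a unit with block $Q$ and gate $V$, replaces $s=S\cap Q$ by $s'\subseteq Q$ with probability
\[
\pi_V(s\to s')=3^{-|s|}\sum_{\supp P=s}\ \sum_{\supp P'=s'}\big(2^{-|Q|}\Tr(P'V^\dagger PV)\big)^2 .
\]
Let $\pi(H)$ be the probability of $H$ under this chain. For $Q=\{j,j'\}$, let $\alpha$, $\beta$ and $\gamma=\gamma(V)$ be the probabilities of going from $\{j\}$ to $\{j\}$, to $\{j'\}$ and to $Q$. Lemma~\ref{lem:design} gives two facts, the second by induction over the units.
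\begin{itemize}
\item[(H1)] $O^H$ depends only on the angles of the units in $\tau(H)$. Let $w\in\tau(H)$ and $j\in Q_w$. If $j\in S_{w-1}$, then $O^H$ has mean zero over the scrambler of unit $w$ on qubit $j$. Otherwise $O^H$ does not depend on that scrambler.
\item[(H2)] If $\tau(H)\ne\emptyset$, then $\E[O^H\otimes O^H]=\pi(H)\,3^{-|S_u|}\sum_{\supp P=S_u}P\otimes P$. If $\tau(H)=\emptyset$, then $O^H=Z_k$ and $\pi(H)=1$.
\end{itemize}

The next lemma dominates the support chain by a voter model.

\begin{lemma}\label{lem:voter}
For each $u$ there are random, pairwise disjoint sets of qubits $A_1,\dots,A_m$, on an auxiliary probability space with expectation $\E'$, with the following properties. First, $\E'e^{|A_k|/(2L)}\le e$. Second, for every $k$ and every function $h\ge0$ on sets of qubits,
\[
\sum_{H\text{ from }k\text{ to }u}\pi(H)\,h(S_u)\le\E'(\mathsf Ah)(A_k),\qquad(\mathsf Ah)(A):=2^{-|A|}\sum_{S\subseteq A}3^{|S|}h(S).
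\]
\end{lemma}

\begin{proof}
Let $\mathsf P$ be the transition operator of one unit, acting on functions. For a single-qubit unit it is the identity, so let $Q=\{j,j'\}$. Fix the part of $A$ outside $Q$, and let $a_s\ge0$ be the value of $\mathsf Ah$ when $A\cap Q=s$.

If $A\cap Q=\emptyset$, then $\mathsf{AP}h(A)=\mathsf Ah(A)$. The same holds if $Q\subseteq A$, because the squared Pauli transfer coefficients of a unitary form a doubly stochastic matrix.

Suppose that $A\cap Q=\{j\}$. Let $h_s$ be the result of applying $\mathsf A$ to $h$ outside $Q$ only, with $S\cap Q=s$. Then
\[
h_\emptyset=a_\emptyset,\quad3h_j=2a_j-a_\emptyset,\quad3h_{j'}=2a_{j'}-a_\emptyset,\quad9h_Q=4a_Q-2a_j-2a_{j'}+a_\emptyset .
\]
Using $\alpha+\beta+\gamma=1$, we obtain
\begin{align*}
\mathsf{AP}h(A)&=\tfrac12\big(h_\emptyset+3\alpha h_j+3\beta h_{j'}+3\gamma h_Q\big)\\
&=\tfrac{2\gamma}3(a_\emptyset+a_Q)+\big(\alpha-\tfrac\gamma3\big)a_j+\big(\beta-\tfrac\gamma3\big)a_{j'} .
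\end{align*}
By Lemma~\ref{lem:gate}, the case $A\cap Q=\{j'\}$ is symmetric.

The last two coefficients may be negative, but their positive parts sum to at most $1-4\gamma/3$. Indeed, if both are positive the sum is $1-5\gamma/3$. If one is positive, it is at most $1-\gamma-\gamma/3$. If neither is, we use $\gamma\le2/3$ from Lemma~\ref{lem:gate}. So we can choose nonnegative numbers $\tilde\alpha\ge\alpha-\gamma/3$ and $\tilde\beta\ge\beta-\gamma/3$ with $\tilde\alpha+\tilde\beta=1-4\gamma/3$.

Define a random map $\psi$ of the set of qubits that fixes everything outside $Q$. On $Q$ it is the identity with probability $\tilde\alpha$, the transposition with probability $\tilde\beta$, and each of the two constant maps with probability $2\gamma/3$. Since all $a_s\ge0$, we have shown that
\[
\mathsf{AP}h(A)\le\E'(\mathsf Ah)(\psi^{-1}A)\qquad\text{for all }A\text{ and all }h\ge0 .
\]
Take independent maps $\psi_w$ for the units, and put $A_k=\psi_{u+1}^{-1}\cdots\psi_J^{-1}\{k\}$. These sets are the fibers of one map, so they are disjoint. Every $g\ge0$ satisfies $g(\{k\})\le\mathsf Ag(\{k\})$. Apply this to $g=\mathsf P_J\cdots\mathsf P_{u+1}h$ and iterate the last display. This proves the second property.

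In one layer, or part of one, the size of a set $A$ changes by a sum of at most $|A|$ independent symmetric variables with values in $\{0,\pm1\}$. Given $A$, the new set $A'$ thus satisfies $\E'e^{y|A'|}\le e^{(y+y^2/2)|A|}$. Starting from $y=1/(2L)$, the first $L$ iterates of $y\mapsto y+y^2/2$ are at most $1/L$. This proves the first property.
\end{proof}

We use this domination to bound derivatives along a field that may depend on all the angles. The idea is to follow each history until it first meets a unit on which the field depends or along which it points.

\begin{lemma}\label{lem:L2}
For every smooth field $v$ and every $s\ge2$,
\[
\sum_k\E|v\cdot\nabla f_k|^2\le Cs^2L^6(\log m)^4\Big(\E|v|^2+\E|\nabla v|^2+pe^{-s}\sup|v|^2\Big).
\]
\end{lemma}

\begin{proof}
Let $\mathsf E_u$ act on fields by averaging over the angles of unit $u$ and deleting the components along those angles. These are commuting orthogonal projections. Put $\mathsf F_u=1-\mathsf E_u$ and $\mathsf E_\tau=\prod_{w\in\tau}\mathsf E_w$. The Poincar\'e inequality on the angles of each unit gives
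\begin{equation}\label{eq:ES}
\sum_u\E|\mathsf F_uv|^2\le\E|v|^2+\E|\nabla v|^2 .
\end{equation}

\emph{Decomposition.} Fix $k$. Call a history from $k$ to $u\ge1$ \emph{active} if $S_u\cap Q_u\ne\emptyset$. Put
\[
X_H=(\mathsf E_{\tau(H)}v)\cdot\nabla\Tr(O^H\sigma_u),\qquad Y_H=(\mathsf E_{\tau(H)}\mathsf F_uv)\cdot\nabla\Tr(O^H\sigma_u).
\]
For $u=J$ we have $X_H=v\cdot\nabla f_k$. If $H$ is not active, it has a single extension $H^+$ to $u-1$, and $X_H=X_{H^+}$. If $H$ is active, then $X_H=Y_H+\sum_{H^+}X_{H^+}$. In both $X_H$ and $Y_H$, the field has no components along the units of $\tau(H)$. By (H1), the derivative therefore falls on $\sigma_u$ only. In particular $X_H=0$ for $u=0$. Hence
\[
v\cdot\nabla f_k=\sum_{H\text{ active}}Y_H,\qquad Y_H=\Tr\Big(O^H\,\big[(\mathsf E_{\tau(H)}\mathsf F_uv)\cdot\nabla\sigma_u\big]\Big).
\]
The factor in square brackets does not depend on the units in $\tau(H)$.

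\emph{Orthogonality.} Let $H,H'$ be active histories from $k$, neither of which extends the other. Let $w$ be the largest index with $S_{w-1}\ne S'_{w-1}$. Then $w\in\tau(H)\cap\tau(H')$, and some $j\in Q_w$ lies in exactly one of these two sets. Averaging over the scrambler of unit $w$ on qubit $j$ and using (H1), we get $\E[Y_H\cdot Y_{H'}]=0$.

Label an active history ending at $u$ by $(\ell,r)$, where $\ell$ is the layer of $u$ and $r$ is the number of units of $\tau(H)\cup\{u\}$ in that layer. The blocks of these $r$ units are disjoint and all meet $S_u$, so $r\le|S_u|$. A proper active extension of $H$ has a different label. Distinct histories with the same label are therefore orthogonal. Cauchy--Schwarz over the labels, with $\sum_{\ell,r}r^{-2}\le2L$, gives
\[
\E|v\cdot\nabla f_k|^2\le2L\sum_{H\text{ active}}|S_u|^2\,\E|Y_H|^2 .
\]

\emph{Averaging.} Put $g_u(S)=3^{-|S|}\sum_{\supp P=S}|\nabla\Tr(P\sigma_u)|^2$. This depends only on the units up to $u$. By (H2) and Cauchy--Schwarz, and then by Jensen's inequality,
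\[
\E|Y_H|^2\le3\pi(H)\,\E\big[|\mathsf E_{\tau(H)}\mathsf F_uv|^2g_u(S_u)\big]\le3\pi(H)\,\E\big[|\mathsf F_uv|^2g_u(S_u)\big].
\]
The factor $3$ covers the case $\tau(H)=\emptyset$. Summing over $H$ and $k$,
\begin{equation}\label{eq:Phi}
\sum_k\E|v\cdot\nabla f_k|^2\le6L\sum_u\E\big[\Phi_u|\mathsf F_uv|^2\big],\qquad\Phi_u=\sum_k\sum_{\substack{H\text{ active,}\\\text{from }k\text{ to }u}}\pi(H)|S_u|^2g_u(S_u).
\end{equation}

\emph{The weights $\Phi_u$.} At fixed $\Theta$, apply Lemma~\ref{lem:voter} to $h(S)=\mathbf 1\{S\cap Q_u\ne\emptyset\}|S|^2g_u(S)$. Let $\sigma_{u,A}$ be the reduced state of $\sigma_u$ on $A$. Its coordinates in the orthonormal Pauli basis are $2^{-|A|/2}\Tr(P\sigma_u)$, so we obtain
\[
\Phi_u\le\E'\sum_k\mathbf 1\{A_k\cap Q_u\ne\emptyset\}\,|A_k|^2\,|\nabla\sigma_{u,A_k}|^2 .
\]
By Lemma~\ref{lem:decay}, $\sigma_{u,A}$ is $(1,4^{|A|})$-tame. Since it is a state, $|\sigma_{u,A}|\le1$. Lemma~\ref{lem:bernstein} gives $\|\nabla\sigma_{u,A}\|_{2s}\le Cs\sqrt L\,|A|$. The sets $A_k$ are disjoint, so \emph{at most two of them meet $Q_u$}. By Minkowski's inequality and the exponential moment in Lemma~\ref{lem:voter},
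\[
\|\Phi_u\|_s\le Cs^2L\;\E'\max_k|A_k|^4\le Cs^2L^5(\log m)^4=:\kappa/e .
\]
Thus $\E[\Phi_u\mathbf 1\{\Phi_u>\kappa\}]\le\kappa e^{-s}$. Split~\eqref{eq:Phi} according to whether $\Phi_u\le\kappa$. The claim follows from~\eqref{eq:ES}, $|\mathsf F_uv|\le2\sup|v|$ and $J\le p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key} for class {\rm(A)}]
Put $F=(v\cdot\nabla f_k)_k$, which is tame, and $\Lambda=(1+|F|^2)^{1/2}$. Apply Lemma~\ref{lem:L2} to the field $\tilde v=\Lambda^{q/2-1}v$. Since $\sup|\tilde v|^2\le p^{O(q)}$, a choice $s=O(q\log p)$ makes $pe^{-s}\sup|\tilde v|^2\le1$. So
\[
\E\Lambda^q-\E\Lambda^{q-2}=\sum_k\E|\tilde v\cdot\nabla f_k|^2\lesssim\E|\tilde v|^2+\E|\nabla\tilde v|^2+1 .
\]
We have $|\nabla\tilde v|\le\frac q2\Lambda^{q/2-2}|\nabla F||v|+\Lambda^{q/2-1}|\nabla v|$. As $q\ge4$ and $\Lambda\ge1$, H\"older's inequality gives
\[
\|\Lambda\|_q^q\lesssim\|\Lambda\|_q^{q-2}\big(1+\|v\|_q^2+\|\nabla v\|_q^2\big)+\|\Lambda\|_q^{q-4}\|\nabla F\|_q^2\|v\|_q^2 .
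\]
By Lemma~\ref{lem:bernstein}, $\|\nabla v\|_q\lesssim[v]_q$ and $\|\nabla F\|_q\lesssim[F]_q\le2\|\Lambda\|_q$. Hence $\|\Lambda\|_q^q\lesssim\|\Lambda\|_q^{q-2}[v]_q^2$, and therefore $\|F\|_q\le\|\Lambda\|_q\lesssim[v]_q$.
\end{proof}

\paragraph{Auxiliary lemmas:}
The three lemmas below do not rely on any of the preceding results.

\begin{lemma}\label{lem:design}
For a scrambler $W$ with uniform angles and $P,P'\in\{X,Y,Z\}$, we have $\E[W^\dagger PW]=0$ and
\[
\E[W^\dagger PW\otimes W^\dagger P'W]=\tfrac13\delta_{PP'}(X\otimes X+Y\otimes Y+Z\otimes Z).
\]
\end{lemma}

\begin{proof}
The map $P\mapsto W^\dagger PW$ rotates the Pauli vector about $e_x$, then about $e_z$, and then about $a=(1,1,1)/\sqrt3$. Averaging a rotation projects a vector onto its axis. Since $e_x\perp e_z$, the first claim follows.

On $3\times3$ matrices, the first average produces a combination of $I$, $e_xe_x^{\mathsf T}$ and the cross-product matrix of $e_x$. The second average annihilates the cross-product matrix and sends $e_xe_x^{\mathsf T}$ to $(I-e_ze_z^{\mathsf T})/2$. Since $(a\cdot e_z)^2=1/3$, the third sends $e_ze_z^{\mathsf T}$ to $\frac13aa^{\mathsf T}+\frac13(I-aa^{\mathsf T})=I/3$. So every matrix is sent to the multiple of $I$ with the same trace.
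\end{proof}

The bound in the next lemma is the known maximum of the entangling power of two-qubit gates~\cite{ZZF}. We derive it from a shadow inequality~\cite{Rains}.

\begin{lemma}\label{lem:gate}
For every gate $V$ on two qubits $j,j'$, we have $\pi_V(\{j'\}\to\{j'\})=\alpha$, $\pi_V(\{j'\}\to\{j\})=\beta$ and $\gamma\le2/3$.
\end{lemma}

\begin{proof}
Consider the Choi state of $V$, a pure state of four qubits. Every single qubit has purity $1/2$, and the pair of outputs has purity $1/4$. Expanding in Pauli operators, the output $j$ has purity $(1+3\alpha)/4$ together with the input $j$, and purity $(1+3\beta)/4$ together with the input $j'$. Complementary sets have equal purities, which gives the two equalities.

On two copies of the Choi state, the product over the four qubits of $1-\mathrm{SWAP}$ is positive semidefinite. Its expectation is the alternating sum of all sixteen purities, which equals $(3(\alpha+\beta)-1)/2$. So $\gamma=1-\alpha-\beta\le2/3$.
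\end{proof}

\begin{lemma}\label{lem:decay}
In class {\rm(A)}, the function $\varphi=\Tr(O\sigma_u)$ is basic for every $u$ and every fixed observable $O$ of operator norm at most $1$.
\end{lemma}

\begin{proof}
Only the Fourier condition needs proof. Fix a layer $\ell$ and all angles outside it. Then $\varphi=\Tr(O'W\rho W^\dagger)$, where $\|O'\|\le1$, $\rho$ is a state, and $W$ is a product of scramblers on a set $\mathcal J$ of qubits. Expand $O'=\sum_PP\otimes O_P$ over the Pauli strings on $\mathcal J$. The $O_P$ are Hermitian, and $\sum_PO_P^2=2^{-|\mathcal J|}\Tr_{\mathcal J}(O'^2)\preceq I$.

Let $\varphi_S$ be the contribution to $\varphi$ of the strings with support $S$. By Lemma~\ref{lem:design}, its frequencies are nonzero exactly on the scramblers of $S$, and
\[
\E\varphi_S^2=3^{-|S|}\sum_{\supp P=S}\ \sum_{\supp P'=S}(\Tr P'\rho_P)^2\le(2/3)^{|S|}\sum_{\supp P=S}\Tr\rho_P^2 .
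\]
Here $\rho_P$ is the partial trace of $(I\otimes O_P)\rho$ onto $S$. Splitting $O_P$ into its positive and negative parts shows that $\rho_P$ is Hermitian, with trace norm at most $\Tr((I\otimes\sqrt{O_P^2})\rho)$. So $\Tr\rho_P^2\le\Tr((I\otimes O_P^2)\rho)$, and
\[
\sum_S(3/2)^{|S|}\,\E\varphi_S^2\le1 .
\]
Let $\omega_\ell$ be the part of a frequency $\omega$ in layer $\ell$. In $\varphi_S$ we have $|\omega_\ell|^2\le3|S|$, and $e^{3/8}<3/2$. Averaging over the other layers gives $\sum_\omega|\hat\varphi(\omega)|^2e^{|\omega_\ell|^2/8}\le1$ for every $\ell$. By convexity, $e^{|\omega|^2/(8L)}\le\frac1L\sum_\ell e^{|\omega_\ell|^2/8}$, which finishes the proof.
\end{proof}

\end{document}
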